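\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{quest}{Question}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Be}{{B_{\epsilon}}}
\newcommand{\Kh}{\widehat{K}}

\title{Long Ropes and Singular Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Embedded arcs in $\R^3$ with fixed ends and bounded length form a space whose
fundamental group, when the bound is small, is the Grothendieck group of knots.
We find the first non-trivial homotopy group of this space for every bound, and
show that all the later ones have infinite rank.

\section{Ropes of arbitrary length}

Write the points of $\R^3$ as $(x,w)$ with $x\in\R$ and $w\in\R^2$, and call the
line $w=0$ the {\it axis}. A {\it rope} is a $C^1$-embedding
$r=(r_x,r_w):[0,1]\to\R^3$ with nowhere vanishing derivative which runs from
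$A=(0,0)$ to $B=(1,0)$. The rope $t\mapsto(t,0)$ is called {\it tight}. Following
Mostovoy \cite{Mos}, we write $B_\infty$ for the space of ropes with the
$C^1$-topology and $\Be$ for the subspace of ropes of length less than
$1+\epsilon$. Let $K$ be the monoid of knot types. Its Grothendieck group $\Kh$
is the free abelian group on the prime knots.

The main theorem of \cite{Mos} says that $\pi_1(\Be)\cong\Kh$ for
$0<\epsilon\leqslant2$. It is also proved there that the homotopy type of $\Be$
is constant in this range, that $\Be$ is simply-connected for $\epsilon>2$, and
that $B_\infty$ is contractible. Moriya and Sakai \cite{MS} answered a question of
Mostovoy by showing that $B_2$ is weakly equivalent to the classifying space of
the space of long knots. Together with a theorem of Budney \cite{Bu1} this
identifies $B_2$ with $\Omega\Sigma^2(\mathcal P_+)$, where $\mathcal P$ is the
space of prime long knots. For $2<\epsilon<\infty$ nothing beyond simple
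connectivity seems to have been known, not even whether $\Be$ is contractible.

Our aim is to extend Mostovoy's theorem to all $\epsilon$. The answer involves two
notions. First, a number $c\in(0,1)$ is an {\it $n$-level} of a rope if the rope is
transversal to the plane $x=c$ and meets it in at most $2n+1$ points. This is an
open condition on the rope and $c$ together. The space of ropes that have an
$n$-level is denoted by $X_n$.

Second, call the parts $x<0$ and $x>1$ of the axis the {\it left} and the
{\it right ray}. A left or right {\it crossing} of $r$ is a value of $t$ for which
$r(t)$ lies on the corresponding ray. A {\it $(p,q)$-rope} is a rope with exactly
$p$ left and $q$ right crossings, such that $\dot r_w\ne0$ at the crossings and at
$t=0,1$. Adding the two rays turns it into a singular long knot with $p+q$ double
points. An {\it isotopy} is a path of $(p,q)$-ropes. A crossing has a positive and
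a negative {\it resolution}: we push the rope slightly off the ray, in the direction
obtained by turning $\dot r_w$ through $\pi/2$ or $-\pi/2$.

Let $G_n$ be the abelian group generated by the isotopy classes $[r]$ of
$(n+1,n+1)$-ropes, subject to the following relations.
\begin{itemize}
\item[(R1)] $[r]=0$ if $r$ has an $n$-level.
\item[(R2)] If $r$ is an $(n+2,n+1)$-rope and $r_{i+}$, $r_{i-}$ are the
resolutions of its $i$th left crossing, counted along the rope, then
\[\sum_{i=1}^{n+2}(-1)^i\bigl([r_{i+}]-[r_{i-}]\bigr)=0.\]
The same holds for the right crossings of an $(n+1,n+2)$-rope.
\end{itemize}

Here is the main result.

\begin{theorem}\label{t:main}
Let $n\geqslant0$ and $2n<\epsilon\leqslant2n+2$. Then $\Be$ is $2n$-connected and
$\pi_{2n+1}(\Be)\cong G_n$.
\end{theorem}

For $n=0$ this is a presentation of Mostovoy's group $\Kh$, in which a
$(1,1)$-rope stands for the alternating sum of the four knots that resolve it; see
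\cite[Section~4]{Mos}.

The group $\Kh$ disappears from $\pi_1$ when the length passes $3$. It turns out
that it reappears in $\pi_3$, then in $\pi_5$ when the length passes $5$, and so on.
Moreover, the whole homology of the classifying space of long knots comes with it.

\begin{theorem}\label{t:higher}
Let $n\geqslant1$ and $2n<\epsilon\leqslant2n+2$. For every $j\geqslant0$,
\begin{itemize}
\item[(a)] $\Kh\otimes H_j(B_2)$ is a direct summand of $H_{2n+1+j}(\Be)$;
\item[(b)] the exterior power $\Lambda^{j+1}\Kh$ is a direct summand of
$\pi_{2n+1+j}(\Be)$.
\end{itemize}
\end{theorem}

So the connectivity in Theorem~\ref{t:main} is sharp. The group $\pi_i(\Be)$ is zero
for $i\leqslant2n$ and has infinite rank for {\it every} $i>2n$. (For $n=0$ the latter
follows from the description of $B_2$ quoted above.) In particular, $\Be$ is not
contractible for any finite $\epsilon$.

Ropes, levels and $(p,q)$-ropes are defined in the same way in $\R^d$. When
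$d\geqslant4$ the first non-trivial group is finitely generated.

\begin{theorem}\label{t:dim}
Let $d\geqslant4$, $2n<\epsilon\leqslant2n+2$ and $m=(2n+2)(d-2)$. Then the space
$\Be$ of ropes in $\R^d$ is $(m-2)$-connected, and $\pi_{m-1}(\Be)$ is free abelian
of rank $((n+1)!)^2$.
\end{theorem}

The length enters these theorems only through the following fact. For $n=0$ it is
essentially contained in \cite{Mos} and \cite{MS}.

\begin{theorem}\label{t:tight}
Let $d\geqslant3$ and $2n<\epsilon\leqslant2n+2$. Then $\Be\subset X_n$, and the
inclusion is a homotopy equivalence.
\end{theorem}

Thus the homotopy type of $\Be$ changes exactly when the bound $1+\epsilon$ on the
length passes an odd integer.

Section~2 explains why one should look at levels and rays.
Theorems~\ref{t:main}--\ref{t:tight} are proved in Sections~3--6, in this order;
Section~6 does not depend on Sections~3--5. The last section says what remains open.

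\section{Motivation: levels and rays}

The length of a rope bounds the average number of points in which it meets a plane
$x=c$. To make this precise, let $\nu_r(c)$ be the number of solutions of
$r_x(t)=c$. A {\it weight} is a smooth function $\psi\geqslant0$ with compact support
in $(0,1)$ and integral $1$. By the change of variables formula,
\[l_x(r):=\int_0^1|\dot r_x|\,dt=\int_\R\nu_r\,dc,\qquad
l_\psi(r):=\int_0^1\psi(r_x)|\dot r_x|\,dt=\int_\R\psi\,\nu_r\,dc.\]

\begin{lemma}\label{l:weights}
If $l_x(r)<2n+3$, then $r\in X_n$. Moreover, $X_n$ is open in $B_\infty$ with respect
to the norm $\|r\|=\max|r|+\int_0^1|\dot r|\,dt$.
\end{lemma}

\begin{proof}
Almost every $c\in(0,1)$ is a regular value of $r_x$, and then $\nu_r(c)$ is odd. So
if $r\notin X_n$, then $l_x(r)$ and all $l_\psi(r)$ are at least $2n+3$. If $r\in X_n$,
then $l_\psi(r)\leqslant2n+1$ for any weight supported in the set of $n$-levels of $r$.
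It remains to note that each $l_\psi$ is continuous in the given norm.
\end{proof}

The $0$-levels cut a rope into knots and two end pieces, and the end pieces can be
undone in a canonical way. This is how the classifying space arises in \cite{Mos} and
\cite{MS}. For $n>0$ the pieces are tangles and the end pieces can no longer be undone,
so we take another route.

Suppose that a rope crosses the left ray $p$ times. A thin paraboloid around this ray
separates $A$ from $B$ and meets the rope in $2p+1$ points. Flattening the paraboloid
produces a $p$-level, and the same can be done on the right. So a family of ropes can
be pushed into $X_n$ unless some member of it crosses each ray at least $n+1$ times. In
$\R^3$ this happens in codimension $2n+2$, which accounts both for the connectivity and
for the generators of $G_n$.

The two rays, and the codimension-$2$ set of ropes that meet both, were introduced in
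\cite{Mos}. We study the deeper strata by Vassiliev's method \cite{Vas}: polynomial
approximation followed by Alexander duality.

\section{The first non-trivial group}

In this section ropes lie in $\R^d$ with $d\geqslant3$, and $m=(2n+2)(d-2)$. Put
$G_n^3=G_n$. For $d\geqslant4$ let $G^d_n$ be generated by the isotopy classes of
$(n+1,n+1)$-ropes in $\R^d$, subject to (R1) alone.

\begin{prop}\label{p:main}
The space $X_n$ is $(m-2)$-connected and $H_{m-1}(X_n)\cong G_n^d$.
\end{prop}

Theorem~\ref{t:main} follows from this, Theorem~\ref{t:tight} and the Hurewicz theorem.
For $n=0$ we also use that $\pi_1(\Be)$ is abelian \cite{Mos}.

We need to know that $B_\infty$ is weakly contractible for every $d$. The homotopy
$r(0)+\int_0^t\dot r(Ts)\,ds$, $T\in[0,1]$, retracts the space of all embedded arcs onto
the space of affine ones. Hence the fibre bundle which assigns to an arc its pair of
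ends is a homotopy equivalence, and $B_\infty$ is its fibre.

Let $P^N$ be the space of ropes that are polynomial of degree at most $N$, where always
$N\geqslant2n+6$. It is an open subset of a finite-dimensional affine space. The
Bernstein polynomials $\beta_Nr$ converge to $r$ in the $C^1$-topology, uniformly on
compact sets of ropes. The operator $\beta_N$ fixes the ends and does not raise degrees.
Using the linear homotopy from $r$ to $\beta_Nr$, we see that the homotopy and homology
groups of an open set $O\subset B_\infty$ are the direct limits of those of $O\cap P^N$.

For a $(p,q)$-rope we can add to $\beta_Nr$ the Lagrange polynomial which restores the
values of $r$ at the crossings and vanishes at the ends. The same argument then shows
that the set of isotopy classes of $(p,q)$-ropes is the direct limit of the sets of
isotopy classes in $P^N$.

\medskip

Now we count crossings with multiplicities. For $r\in P^N$ let $p(r)+1$ be the sum of the
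orders of the zeros of $r_w$ on the set $\{t\in[0,1]:r_x(t)\leqslant0\}$. Define $q(r)+1$
similarly, using the set where $r_x\geqslant1$. Both are infinite if $r_w\equiv0$. The
order of a zero is half its multiplicity as a root of $|r_w|^2$, so $p$ and $q$ are upper
semicontinuous. Hence
\[\Delta_n=\{r\in P^N:\ p(r)>n,\ q(r)>n\}\]
is closed in $P^N$, and so is $C=\Delta_n\setminus X_n$. Put $U^N=P^N\setminus C$.

The paraboloids of Section~2 are flattened as follows. Given $0<\eta<1/2$, take a smooth
vector field on $\R$ equal to $1$ for $x\leqslant\eta/2$, to $0$ on $[\eta,1-\eta]$ and to
$-1$ for $x\geqslant1-\eta/2$. Let $\phi_\tau$ be its flow, and set
\[\Phi_s(x,w)=(\phi_{s|w|^2}(x),\,w),\qquad s\geqslant0.\]
These diffeomorphisms of $\R^d$ are the identity on the axis and on the slab
$\eta\leqslant x\leqslant1-\eta$. The first coordinate of $\Phi_s(x,w)$ coincides with
$x+s|w|^2$ whenever either of them is less than $\eta/2$.

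\begin{lemma}\label{l:flow}
{\rm (a)} If $F\subset P^N\setminus\Delta_n$ is compact, then $\Phi_s(F)\subset X_n$ for
all large $s$.

{\rm (b)} Suppose that $r\in P^N$, that $r_w\not\equiv0$, and that $r$ has at most $n$ left
crossings or at most $n$ right crossings, counted without multiplicities. Then
$\Phi_s r\in X_n$ for all large $s$.
\end{lemma}

The proof is given at the end of the section.

\begin{lemma}\label{l:limit}
The inclusions $X_n\cap P^N\subset U^N$ induce isomorphisms on the direct limits of the
homotopy and homology groups.
\end{lemma}

\begin{proof}
Take a map $f:(D^i,\partial D^i)\to(U^N,X_n\cap P^N)$. Its image is the union of two
compact sets $F_1\subset X_n$ and $F_2\subset P^N\setminus\Delta_n$, with
$f(\partial D^i)\subset F_1$. Choose $\eta$ so that every rope in $F_1$ has an $n$-level in
$(\eta,1-\eta)$. Then $\Phi_s(F_1)\subset X_n$ for all $s$, and $\Phi_{s_0}(F_2)\subset X_n$
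for some $s_0$. For large $N'$ the homotopy
\begin{equation}\label{e:hom}
r\mapsto r+\beta_{N'}(\Phi_sr-r),\qquad 0\leqslant s\leqslant s_0,
\end{equation}
takes place in $P^{N'}$ and has the same two properties. It does not change $r_w$. Along a
path of ropes with fixed $r_w$, the points where the rope meets the axis cannot pass
through each other, or through $A$ or $B$. So $p$ and $q$ are constant and $F_2$ stays away
from $\Delta_n$. We have deformed $f$ into $X_n$ through maps to the pair
$(U^{N'},X_n\cap P^{N'})$.
\end{proof}

Next we describe $\Delta_n$. If $\sigma\leqslant p(r)+q(r)$, then $r_w$ is divisible by
$t(1-t)g(t)$, where $g$ is monic of degree $\sigma$ and has all its roots in $[0,1]$. For
$\sigma\leqslant2n+4$, the ropes which admit such a $g$ with $k$ distinct roots in $(0,1)$
form a set of codimension at least
\[(d-1)\sigma-k=(d-2)\sigma+(\sigma-k).\]
Taking $\sigma=2n+2$, $2n+3$ and $2n+4$, we find that $\Delta_n$ has codimension at least $m$
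and is the disjoint union of
\begin{itemize}
\item the set $Y$ of $(n+1,n+1)$-ropes;
\item the set $Y'$ of $(n+2,n+1)$-ropes and $(n+1,n+2)$-ropes;
\item the set $Y''$ of the remaining ropes with $p=q=n+1$, which has codimension at least
$m+1$;
\item a set of codimension at least $m+2$.
\end{itemize}
A rope in $Y''$ has at most $2n+1$ crossings, so Lemma~\ref{l:flow}(b) applies to it.

Let $r\in Y\cup Y'$. List its crossings as $\tau_1,\tau_2,\ldots$, first the left ones and
then the right ones, each in increasing order. For $r'$ near $r$ there is a unique $\tau_i'$
near $\tau_i$ such that $u_i=r'_w(\tau'_i)$ lies in the oriented hyperplane
$\dot r_w(\tau_i)^\perp\cong\R^{d-2}$. The crossings of $r'$ are exactly those $\tau'_i$ for
which $u_i=0$. The map $r'\mapsto u=(u_1,u_2,\ldots)$ is a submersion at $r$, since it has the
section
\[r^u(t)=r(t)+\Bigl(0,\ \sum_i\ell_i(t)u_i\Bigr).\]
Here $\ell_i$ is the Lagrange polynomial equal to $1$ at $\tau_i$ and to $0$ at the other
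crossings and at the ends. Thus $Y$ and $Y'$ are co-oriented submanifolds of codimensions $m$
and $m+d-2$, and $Y$ is open in $\Delta_n$. For $r\in Y$, the ropes $r^u$ with $u$ in a small
round ball form the {\it linking disc} of $r$.

\begin{proof}[Proof of Proposition~\ref{p:main}]
All the subsets of $P^N$ introduced above are semialgebraic. As $C$ has codimension at least
$m$, the pair $(P^N,U^N)$ is $(m-1)$-connected. By Lemma~\ref{l:limit} and the weak
contractibility of $B_\infty$, the space $X_n$ is $(m-2)$-connected and
\[H_{m-1}(X_n)\cong\varinjlim H_m(P^N,U^N).\]
Alexander duality identifies $H_m(P^N,U^N)$ with the compactly supported cohomology group
$H^\mu_c(C)$, where $\mu=\dim P^N-m$.

By the semialgebraic triangulation theorem \cite[Section~9.2]{BCR}, $\Delta_n$ is a union of
open simplices of a finite complex, in such a way that $C$, $Y$, $Y'$ and $Y''$ are unions of
open simplices too. Then $H^\mu_c(C)$ is generated by the $\mu$-simplices of $\Delta_n$. The
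relations kill the simplices lying in $X_n$ and the coboundaries of the $(\mu-1)$-simplices of
$\Delta_n$. (A $(\mu-1)$-simplex in $X_n$ imposes nothing new, because $X_n$ is open.) Each
$\mu$-simplex lies in $Y$, is oriented as a part of $Y$, and corresponds under the duality to
the linking disc of any of its points. Each $(\mu-1)$-simplex lies in $Y$, $Y'$ or $Y''$.

The $(\mu-1)$-simplices in $Y$ identify all the generators in one component of $Y$. So in the
limit the generators are the isotopy classes of $(n+1,n+1)$-ropes, and killing the simplices in
$X_n$ gives exactly (R1).

The set $Y'$ contains $(\mu-1)$-simplices only if $d=3$, and then each of its components
contains one. Near an $(n+2,n+1)$-rope, $\Delta_n$ is the preimage under $u$ of the union of the
first $n+2$ coordinate axes in $\R^{2n+3}$. The two halves of the $i$th axis correspond to the
resolutions $r_{i\pm}$. This axis is co-oriented by the remaining coordinates, so, up to a common
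sign, it is oriented by $(-1)^iu_i$. The coboundary is therefore the sum in (R2). The same applies
to $(n+1,n+2)$-ropes.

Finally, let $r\in Y''$. By Lemma~\ref{l:flow}(b) we have $\Phi_sr\in X_n$ for some $s$, and hence
$\Phi_sr'\in X_n$ for all $r'\in Y$ near $r$. As $\Phi_sr'$ is isotopic to $r'$, the coboundary of
a simplex in $Y''$ involves only generators that vanish in the limit by (R1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:flow}]
By symmetry we treat only the left ray. To show that $\Phi_sr\in X_n$ it is enough to find a
regular value $c\in(0,\eta/2)$ of the function $r_x+s|r_w|^2$ with at most $2n+1$ preimages.

(a) By compactness it suffices to deal with a neighbourhood in $P^N$ of one rope $r$ with
$p(r)\leqslant n$. Let $t_i$ be the zeros of $r_w$ at which $r_x\leqslant0$, and let $b_i$ be
their orders, so that $\sum b_i\leqslant n+1$. Choose disjoint intervals $J_i\ni t_i$, open in
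$[0,1]$, such that the derivative of $|r_w|^2$ of order $2b_i$ is bounded away from zero on $J_i$.
Outside these intervals $\max(r_x,|r_w|^2)>c_0$ for some $c_0\in(0,\eta/2)$. Both properties hold
uniformly for all $r'$ in a small neighbourhood of $r$.

For large $s$ and all such $r'$, the function $r'_x+s|r'_w|^2$ is greater than $c_0$ outside the
intervals, and its derivative of order $2b_i$ does not vanish on $J_i$. By Rolle's theorem it takes
each value $c\in(0,c_0)$ at most $2n+2$ times. It runs from $0$ to $1$, so a regular value $c$ is
taken an odd number of times, hence at most $2n+1$ times.

(b) Choose $c\in(0,\eta/2)$ so that $r$ misses the part $0<x\leqslant c$ of the axis. For large $s$
all solutions of $r_x+s|r_w|^2=c$ are close to $0$ or to a left crossing. Near such a point the
equation reads $|r_w|^2/(c-r_x)=1/s$. The left-hand side is analytic and non-negative, with an
isolated zero. So there is one solution near $0$ and there are two near each left crossing, and all
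of them are simple.
\end{proof}

\section{The higher groups}

Here $d=3$ and $n\geqslant1$. By Theorem~\ref{t:tight} we may replace $\Be$ by $X_n$ and $B_2$ by
$X_0$, and by \cite{Mos} we may identify $H_1(X_0)$ with $\Kh$. We shall detect homology classes of
$X_n$ by cutting ropes into pieces that lie in $X_0$, and construct them by taking satellites.

Write $I=[0,1]$. Let $E\subset X_n\times I^{2n}$ be the open set of pairs $(r,t)$ such that
\[0<t_1<\dots<t_{2n}<1,\qquad r_x(t_i)>1\ \text{for odd }i,\qquad r_x(t_i)<0\ \text{for even }i.\]
Define $e:E\to\R^{4n}$ by $e(r,t)=(r_w(t_1),\dots,r_w(t_{2n}))$, and let $Z=e^{-1}(0)$.
Equivalently, $Z$ consists of the pairs with $t_1\leqslant\dots\leqslant t_{2n}$ for which the points
$r(t_i)$ lie alternately on the closures of the right and the left ray. Indeed, this condition forces
$0<t_1<\dots<t_{2n}<1$, and so $r(t_i)\ne A,B$. Hence $Z$ is closed in $X_n\times I^{2n}$ and misses
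$X_n\times\partial I^{2n}$. The cross product with the fundamental class of $(I^{2n},\partial I^{2n})$,
followed by excision and a cap product, gives a homomorphism
\[\gamma:H_{2n+j}(X_n)\longrightarrow H_{4n+j}(E,E\setminus Z)
\xrightarrow{\ \cap\,e^*\theta\ }H_j(E),\]
where $\theta$ generates $H^{4n}(\R^{4n},\R^{4n}\setminus0)$. For a family of ropes parametrised by a
closed oriented manifold, on which $e$ is transversal to $0$, the map $\gamma$ gives the fundamental
class of the zero set of $e$.

Consider an embedded arc whose end has a greater $x$-coordinate than its beginning. Its
{\it normalisation} is the rope obtained by an affine change of the parameter and the unique map
$(x,w)\mapsto(ax+a',\,w+xv+v')$ that takes the ends to $A$ and $B$. For $(r,t)\in E$ the points $t_i$
cut $r$ into $2n+1$ arcs. Each of them meets every plane $x=c$ with $0<c<1$, so it meets the plane of
an $n$-level exactly once. Normalising the first and the last arc, we get two maps
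\[\alpha,\alpha':E\to X_0.\]

\begin{lemma}\label{l:bottom}
For every $k\in\Kh$ there is a map $f:S^{2n+1}\to X_n$ whose homology class satisfies
$\alpha_*\gamma[f]=k$ and $\alpha'_*\gamma[f]=0$.
\end{lemma}

\begin{proof}
Such $k$ form a subgroup. By Proposition~\ref{p:main} for $X_0$, it is enough to obtain $k=\pm[\rho]$
for every $(1,1)$-rope $\rho$.

Stretch $\rho$ in the $x$-direction by a factor slightly greater than $1$. The resulting arc ends on the
right ray, and meets the closure of this ray in just one other point, which lies further to the right.
Prolong the arc to an $(n+1,n+1)$-rope $r$ in which the two crossings of $\rho$ are followed by $2n$
crossings, alternately right and left, the first of them being the old end. We do this so that each left
crossing is nearer to $A$ than the previous one. After a small isotopy $r$ is polynomial.

Apply the homotopy \eqref{e:hom} to the linking disc of $r$, until its boundary lies in $X_n$. Let $f$ be
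the resulting boundary sphere. The homotopy changes neither the functions $r^u_w$ nor the order of the
points on the axis. So the zero set of $e$ on $f$ consists of one circle for each choice of $2n$ crossings
of $r$ which, read along the rope, are alternately right and left. This circle is given by the vanishing of
the $2n$ corresponding coordinates $u_i$, and the $t_i$ are the chosen crossings. The derivative of $e$ in
these $4n$ variables is invertible, so $\gamma[f]$ is the sum of the circles, with signs. Each circle bounds
a coordinate $2$-disc. Over this disc the normalised first and last arcs form discs of polynomial ropes with
boundaries in $X_0$. By the proof of Proposition~\ref{p:main}, the classes of these boundaries can be read off
from the intersections of the discs with $\Delta_0$.

The normalised last arcs have $p=0$, by our ordering of the left crossings. Their discs miss $\Delta_0$, and
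so $\alpha'_*\gamma[f]=0$. If the chosen crossings begin with the right crossing of $\rho$, then the normalised
first arcs have $q=0$, and this disc misses $\Delta_0$ too. The only other choice is that of the last $2n$
crossings. For it, the disc of first arcs meets $\Delta_0$ once, transversally, in a rope isotopic to $\rho$.
Hence $\alpha_*\gamma[f]=\pm[\rho]$.
\end{proof}

Let $W_\delta\subset B_\delta$ consist of the ropes of constant speed. It is a deformation retract of $B_\delta$,
so for $\delta\leqslant2$ the inclusion $W_\delta\to X_0$ is a homotopy equivalence. In particular, $W_\delta$ is
connected. Denote the tight rope by $o$.

\begin{lemma}\label{l:satellite}
Let $S=S^{2n+j}$ with $j\geqslant1$, and let $f:S\to X_n$. For small $\delta$ there are a compact polyhedron $Q$,
a class $\zeta\in H_j(Q)$, and maps $F:W_\delta\times S\to X_n$ and $\tilde F:W_\delta\times Q\to E$ such that
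\begin{itemize}
\item[(i)] $F(o,\cdot)$ is homotopic to $f$;
\item[(ii)] $\gamma F_*(z\times[S])=\pm\tilde F_*(z\times\zeta)$ for all $z\in H_*(W_\delta)$, with a sign that
depends only on the degrees;
\item[(iii)] for each $y\in Q$ the maps $\alpha\tilde F(\cdot,y)$ and $\alpha'\tilde F(\cdot,y)$ are homotopic to
the inclusion $W_\delta\to X_0$.
\end{itemize}
\end{lemma}

Before proving this we deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{t:higher}]
Let $\omega\in H^1(X_0;\Kh)$ be the class given by the identification $H_1(X_0)=\Kh$.

(a) Put $\bar\omega=\alpha^*\omega-\alpha'^*\omega$ and define
\[\kappa:H_{2n+1+j}(X_n)\to H_j(X_0;\Kh)=\Kh\otimes H_j(X_0),\qquad
\kappa(\xi)=\alpha'_*(\gamma(\xi)\cap\bar\omega).\]
For a prime knot $k$ take $f$ from Lemma~\ref{l:bottom} and apply Lemma~\ref{l:satellite} to it. By (iii) the class
$\tilde F^*\bar\omega$ vanishes on each $W_\delta\times\{y\}$, so it is pulled back from a class $\omega_Q$ on $Q$.
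By (i), and (ii) with $z=[o]$, we have $\langle\omega_Q,\zeta\rangle=\pm k$. Now (ii) and (iii) give, for all
$z\in H_j(W_\delta)=H_j(X_0)$,
\[\kappa F_*(z\times[S])=\pm(\alpha'\tilde F)_*\bigl(z\times(\zeta\cap\omega_Q)\bigr)=\pm k\otimes z.\]
The prime knots form a basis of $\Kh$. So the homomorphisms $z\mapsto\pm F_*(z\times[S])$, one for each $k$, together
form a right inverse of $\kappa$.

(b) Let $\mathbf T$ be a topological abelian group of type $K(\Kh,1)$. Its Pontryagin ring is $\Lambda^*\Kh$. Regard
$\omega$ as a map $X_0\to\mathbf T$ and put
\[\lambda=(\omega\alpha)_*\gamma:H_{2n+j}(X_n)\to\Lambda^j\Kh,\qquad j\geqslant1.\]
Since $\Lambda^j\Kh$ is free abelian, it suffices to show that $\lambda$ maps the spherical classes onto it. For $j=1$
this is Lemma~\ref{l:bottom}.

For the inductive step apply Lemma~\ref{l:satellite} to a map $f:S^{2n+j}\to X_n$, and let
$k\in\Kh=H_1(W_\delta)$. A map to $\mathbf T$ is determined up to homotopy by its effect on $H_1$. So by (iii) the map
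$\omega\alpha\tilde F$ is homotopic to the product in $\mathbf T$ of $\omega|_{W_\delta}$ and
$\omega\alpha\tilde F(o,\cdot)$. By (i) and (ii),
\[\lambda F_*(k\times[S])=\pm k\wedge\lambda[f].\]
The class $F_*(k\times[S])$ is represented by a map $S^1\times S\to X_n$. As $X_n$ is simply-connected, this map factors
up to homotopy through
\[(S^1\times S)/(S^1\times\{*\})\simeq S^{2n+j}\vee S^{2n+j+1}.\]
Hence the class is spherical, which completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:satellite}]
The construction is the usual satellite operation, which also underlies the little cubes action of \cite{Bu1}. We may assume
that $u\mapsto f_u$, $u\in S$, is a smooth family of polynomial ropes. It is null-homotopic in $B_\infty$, so it has a smooth
positively oriented normal framing $v_1,v_2$. The maps
\[h_u(t,w)=f_u(t)+w_1v_1(u,t)+w_2v_2(u,t)\]
extend to embeddings of a fixed neighbourhood of the segment $AB$ into $\R^3$. For $g\in W_\delta$ we have
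\[\int_0^1|\dot g-\dot o|^2dt=\int_0^1|\dot g|^2dt-1<2\delta+\delta^2.\]
So for small $\delta$ the rope $F(g,u)=h_u\circ g$ is defined, and $\|F(g,u)-f_u\|$ tends to $0$ with $\delta$, uniformly in $g$
and $u$. By Lemma~\ref{l:weights} and the compactness of $S$, the map $F$ takes values in $X_n$ when $\delta$ is small. Property
(i) is clear.

Let $E_f,Z_f\subset S\times I^{2n}$ be the preimages of $E$ and $Z$, and let $e_f$ be the pull-back of $e$. The set $Z_f$ is
compact. Choose compact polyhedral neighbourhoods $Q_0$ and $Q$ of $Z_f$ in $E_f$, with $Q_0$ in the interior of $Q$. Let $\zeta$ be
the cap product of the fundamental class in $H_{4n+j}(Q,Q\setminus Q_0)$ with $e_f^*\theta$, and put $\tilde F(g,u,t)=(F(g,u),t)$.
Since $F(g,u)$ is uniformly close to $f_u$, the following hold for small $\delta$:
\begin{itemize}
\item $\tilde F$ maps $W_\delta\times Q$ into $E$;
\item the preimage of $Z$ in $W_\delta\times S\times I^{2n}$ lies in $W_\delta\times Q_0$, by the description of $Z$ in terms of
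closed rays;
\item the linear homotopy from $e\tilde F$ to $e_f$ has no zeros on $W_\delta\times(Q\setminus Q_0)$.
\end{itemize}
Now (ii) follows from the naturality of excision and of the cap product.

It is enough to check (iii) for one point $y=(u,t)$ in each of the finitely many components of $Q$. Let $J$ be $[0,t_1]$ or
$[t_{2n},1]$. The map in question sends $g$ to the normalisation of $h_u\circ g|_J$. Since $X_0$ is connected, $f_u|_J$ can be joined
to $o|_J$ by a smooth path of arcs whose normalisations lie in $X_0$. Carry the framing along this path and untwist it at the end.
This gives a path of embeddings $h$ of a neighbourhood of $o(J)$, from $h_u$ to the identity. After that, enlarge $J$ continuously to
$[0,1]$. This family of pairs $(h,J)$ is compact. So, by Lemma~\ref{l:weights}, for small $\delta$ the normalisation of $h\circ g|_J$
stays in $X_0$ for all $g\in W_\delta$. This is the required homotopy.
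\end{proof}

\section{Ropes in higher dimensions}

Let $d\geqslant4$. By Theorem~\ref{t:tight}, Proposition~\ref{p:main} and the Hurewicz theorem, Theorem~\ref{t:dim} will follow once we
compute $G_n^d$.

Reading the crossings along an $(n+1,n+1)$-rope, we get a word in the letters $L$ and $R$. The {\it pattern} of the rope consists of this
word and of the orders in which the crossings lie on the two rays. Each word belongs to $((n+1)!)^2$ patterns. All patterns occur, and an
isotopy preserves the pattern.

Conversely, take two smooth $(n+1,n+1)$-ropes with the same pattern. Consider the following data: the crossings, their images on the rays,
and the tangent vectors at the crossings and at the ends. For a given pattern these data form a connected space. So the two ropes are joined
by a smooth homotopy of maps $[0,1]\to\R^d$ which realises a path of such data. Near the marked parameters these maps are embeddings and have
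no other points on the closed rays. Elsewhere, double points, zeros of the derivative and additional crossings all occur in codimension at
least $d-2\geqslant2$. A generic perturbation away from the marked parameters therefore turns the homotopy into an isotopy.

Thus $G_n^d$ is free abelian on the patterns which do not occur in $X_n$. A rope with the word $(RL)^{n+1}$ meets each plane $x=c$, $0<c<1$,
at least $2n+3$ times, so it is not in $X_n$. In any other word, an $R$ is immediately followed by an $L$ only $k\leqslant n$ times. Given a
pattern with such a word, choose $r_x$ with suitable values at the crossings so that it passes through $1/2$ transversally and exactly $2k+1$
times. Choose $r_w$ generic among the maps to $\R^{d-1}$ vanishing at the crossings and at the ends. This gives a rope in $X_n$ with the given
pattern. So exactly the patterns with the word $(RL)^{n+1}$ survive, and Theorem~\ref{t:dim} is proved.

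\section{Tightening long ropes}

To prove Theorem~\ref{t:tight} we use the two kinds of deformation from \cite[Section~6]{Mos}: squeezing towards the axis and reparametrising the
axis. Let $V$ be the space of ropes with $l_x(r)<1+\epsilon$. By Lemma~\ref{l:weights},
\[\Be\subset V\subset X_n.\]
All three spaces are open subsets of an affine Banach space, so a weak equivalence between them is a homotopy equivalence \cite{Pal}. For each
inclusion we take a family of ropes $r_u$, $u\in D^i$, in the larger space, with boundary in the smaller one. We must deform it into the smaller
space, keeping the boundary there.

For $\Be\subset V$ replace $r$ by $(r_x,sr_w)$ and let $s$ decrease from $1$ to a small positive number. The length does not increase, and as
$s\to0$ it tends to $l_x(r)$ uniformly on the family. So the whole family ends up in $\Be$.

For $V\subset X_n$ use a partition of unity on $D^i$ to choose a continuous family of weights $\psi_u$, where $\psi_u$ is supported in the set of
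$n$-levels of $r_u$. For $0\leqslant T<1$ the map
\[x\mapsto(1-T)x+T\int_{-\infty}^x\psi_u(c)\,dc\]
is a diffeomorphism of $\R$ fixing $0$ and $1$. Applying it to the first coordinate of $r_u$, we get a rope $r_{u,T}$ with
\[l_x(r_{u,T})=(1-T)\,l_x(r_u)+T\,l_{\psi_u}(r_u)\leqslant(1-T)\,l_x(r_u)+T(2n+1).\]
Since $2n+1<1+\epsilon$, the ropes that start in $V$ stay there, and for $T$ close to $1$ the whole family lies in $V$. This completes the proof.

\section{Remarks and questions}

Patterns make sense in $\R^3$ as well. The two resolutions of a crossing have the same pattern, so counting the patterns with the word $(RL)^{n+1}$
gives an epimorphism $G_n\to\Z^{((n+1)!)^2}$. For $n=0$ the word $RL$ means that the two chords of the singular knot intersect, and this homomorphism
$\Kh\to\Z$ is, up to sign, the Vassiliev invariant of order $2$. This is close to the description of that invariant by alternating quadrisecants in
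\cite{BCSS}. Likewise, the case $n=0$ of Theorem~\ref{t:dim} matches the fact that the first non-trivial homotopy group of the space of long knots in
$\R^d$ is $\pi_{2d-6}=\Z$; see \cite{Bu2}.

For $n\geqslant1$ we have described $G_n$ by generators and relations and found large free summands in it. We have no analogue of the basis of prime
knots in $G_0$.

\begin{quest}
Is $G_n$ free abelian for all $n$? Does it have a basis described in terms of prime tangles?
\end{quest}

We have not determined the full homotopy type of $\Be$ for $\epsilon>2$. Since $\Be$ is $2n$-connected, its reduced cohomology has no non-zero products
below degree $4n+2$, but our arguments say nothing about products in higher degrees.

\begin{quest}
Is $\Be$ rationally a wedge of spheres when $\epsilon>2$? Is the inclusion $\Be\to B_{\epsilon+2}$ null-homotopic for all $\epsilon$?
\end{quest}

\begin{thebibliography}{9}

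\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, {\it Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem{Bu1} R.~Budney, {\it Little cubes and long knots}, Topology {\bf 46} (2007), 1--27.

\bibitem{Bu2} R.~Budney, {\it A family of embedding spaces}, Geom. Topol. Monogr. {\bf 13} (2008), 41--83.

\bibitem{BCSS} R.~Budney, J.~Conant, K.~P.~Scannell, D.~Sinha, {\it New perspectives on self-linking}, Adv. Math. {\bf 191} (2005), 78--113.

\bibitem{MS} S.~Moriya, K.~Sakai, {\it The space of short ropes and the classifying space of the space of long knots}, Algebr. Geom. Topol. {\bf 18} (2018), 2859--2873.

\bibitem{Mos} J.~Mostovoy, {\it Short ropes and long knots}, Topology {\bf 41} (2002), 435--450. Section numbers refer to arXiv:math/9810040.

\bibitem{Pal} R.~S.~Palais, {\it Homotopy theory of infinite dimensional manifolds}, Topology {\bf 5} (1966), 1--16.

\bibitem{Vas} V.~A.~Vassiliev, {\it Cohomology of knot spaces}, in: Theory of singularities and its applications, Adv. Soviet Math. {\bf 1}, Amer. Math. Soc., 1990, 23--69.

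\end{thebibliography}

\end{document}
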